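\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{remo}{Remark}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Invariants of mixed representations of quivers:\\
an elementary proof of the defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article contains a short proof of Zubkov's theorem on the relations
among invariants of mixed representations of quivers
\cite[Theorem 2]{Z2}. The only outside facts it uses are the basic
properties of the Pfaffian and the rearrangement inequality. We begin with
the definitions. The ground field $K$ is infinite, of any characteristic.

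Let $Q$ be a finite quiver with arrow set $A$. An arrow $a$ goes from $o(a)$
to $t(a)$. Some vertices are grouped into disjoint pairs $(p,p^*)$, and the
others are called {\it ordinary}. To each ordinary vertex $p$ we adjoin a new
partner $p^*$. This gives a set $P=P^+\sqcup(P^+)^*$ with an involution $*$,
where $P^+$ consists of the ordinary vertices and the first members of the
pairs. The {\it doubled} quiver has vertex set $P$ and arrows $a,\bar a$
$(a\in A)$, where $t(\bar a)=o(a)^*$ and $o(\bar a)=t(a)^*$. We put
$\bar{\bar a}=a$. A {\it path} is always a path $\gamma=b_n\cdots b_1$ of
positive length in the doubled quiver. Its {\it transpose} is
$\bar\gamma=\bar b_1\cdots\bar b_n$.

A dimension vector $\dd=(d_p)_{p\in P}$ is required to satisfy $d_p=d_{p^*}$.
A {\it mixed} representation places $K^{d_p}$ at $p\in P^+$ and the dual space
at $p^*$. Let $Y_a=(y^a_{ij})$, $a\in A$, be generic matrices of size
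$d_{t(a)}\times d_{o(a)}$, and let $Y_{\bar a}=Y_a^\top$. The group
$H(\dd)=\{(g_p)\in\prod_{p\in P}GL(d_p)\mid g_{p^*}^\top=g_p^{-1}\}$
acts by the substitutions
$$
Y_a\mapsto g_{t(a)}Y_ag_{o(a)}^{-1}=g_{t(a)}Y_ag_{t(\bar a)}^\top .
$$
Denote the algebra of invariant polynomials by $J(Q,\dd)$. For
$\dd'\geq\dd$, setting the extra variables to zero maps $J(Q,\dd')$ to
$J(Q,\dd)$. The {\it free} invariant algebra $J(Q)$ is the graded inverse
limit, so its elements are the compatible families of invariants of bounded
degree. The problem is to find the kernel $T(Q,\dd)$ of $J(Q)\to J(Q,\dd)$.

For $n\times n$ matrices $X,Y,Z$ and $0\leq 2s\leq r$ put
$$
\sigma_{r,s}(X,Y,Z)=\frac{1}{(r-2s)!\,s!\,s!}\sum_{\pi\in S_r}\sgn\pi
\sum\ \prod_{k=1}^{r-2s}X_{i_kj_k}
\prod_{k=r-2s+1}^{r-s}Y_{j_kj_{k+s}}Z_{i_ki_{k+s}},
$$
where the inner sum is over all $i_1,\ldots,i_r,j_1,\ldots,j_r\in[1,n]$ with
$i_k=j_{\pi(k)}$. The inner sum is the product of traces called $tr^*(\pi,f)$
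in \cite{Z2}: the contracting rules given there record which factors share an
index. The polynomial $\sigma_{r,0}$ is the coefficient $\sigma_r(X)$ of the
characteristic polynomial. By Lemma \ref{sigma}, $\sigma_{r,s}$ has integer
coefficients, so it makes sense over $K$. We evaluate a path $b_n\cdots b_1$
as $Y_{b_n}\cdots Y_{b_1}$, in all dimensions at once.

\begin{teo}[Zubkov]\label{main}
The map $J(Q)\to J(Q,\dd)$ is onto. Its kernel $T(Q,\dd)$ equals the ideal
$I(\dd)$ generated by the elements
$$
\sigma_{r,s}(f_1,f_2,f_3),\qquad p\in P^+,\quad r>d_p,\quad 0\leq 2s\leq r,
$$
where $f_1$, $f_2$, $f_3$ are $K$-linear combinations of paths from $p$ to $p$,
from $p$ to $p^*$ and from $p^*$ to $p$ respectively.
\end{teo}

\begin{remo}
In \cite{Z2} the elements $\sigma_r(f)$ are listed separately. They are the
case $s=0$, after transposing $f$ if necessary. That formulation also allows
coefficients from $J(Q)$ in the $f_i$, and closes the ideal under
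substitutions for arrows. Every generator obtained in this way becomes, in
dimension $\dd$, a value of $\sigma_{r,s}$ on matrices of size less than $r$,
and so vanishes. Hence the $T$-ideal of \cite{Z2} lies between $I(\dd)$ and
$T(Q,\dd)$, and Theorem \ref{main} gives the full statement.
\end{remo}

For several matrices under conjugation the theorem is due to Razmyslov
\cite{R} and Procesi \cite{P} in characteristic zero. In general it is due to
Zubkov \cite{Z96}, following Donkin's description of the generators \cite{D}.
The book \cite{DP} treats this case through the theory of the Schur algebra.
The proof for mixed representations has two stages. A spanning set of
$T(Q,\dd)$ is obtained in \cite{Z1} from the theory of good filtrations. In
\cite{Z2} its elements are reduced to the $\sigma_{r,s}$ by a double
induction, which splits the layers of Young subgroups case by case and changes
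the quiver. Lopatin's refinements \cite{L3,L4} take the theorem as their
starting point, and we know of no other proof of it.

We use neither stage. We follow Gauss's proof of the theorem on symmetric
polynomials, in which the leading exponent is a partition and the conjugate
partition tells which product of elementary functions to subtract. Here the
leading monomial of an invariant is a family of semistandard tableaux
(Proposition \ref{lead}). Reading columns instead of rows tells which
coefficient of one generic Pfaffian to subtract (Proposition \ref{real}). If a
column is too long, a Schur complement puts that coefficient in $I(\dd)$
(Proposition \ref{schur}).

Several ingredients have predecessors. The closest to Propositions \ref{lead}
and \ref{real} is the work of Heuberger and Kalashnikov \cite[Section 5]{HK}.
They describe the leading monomials of semi-invariants of Kronecker quivers
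over $\mathbb{C}$ by linked pairs of rectangular tableaux, and our tableaux
are labelled as theirs are. Related bases of highest weight vectors appear in
\cite{HTW} and, in any characteristic, in \cite{DT}. The set $S$ in the proof
of Proposition \ref{lead} comes from the classical Garnir relations.
Coefficients of block determinants and Pfaffians are used as generators in
\cite{DZ,LZ,L1}, and Lemma \ref{sigma} is a form of the relation between
$\sigma_{r,s}$ and the determinant-pfaffian found in \cite{L2}. No result of
these papers is assumed below.

In Section 3 we also recover the generators of $J(Q,\dd)$.

\section{Preliminaries}

\subsection{Pfaffians}

Consider matrices over a commutative ring, indexed by a finite set
$D\sqcup D^*$ with an involution $*$ that exchanges the two parts. Let $\Omega$
have entries $\Omega_{\alpha\alpha^*}=1=-\Omega_{\alpha^*\alpha}$ for
$\alpha\in D$, and zeros elsewhere. Then $\Omega^{-1}=\Omega^\top=-\Omega$.

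Take the exterior algebra on generators $\theta_\alpha$,
$\alpha\in D\sqcup D^*$. For a square matrix $M$, the Pfaffian
$\Pf(M-M^\top)$ is the coefficient of
$\prod_{\alpha\in D}\theta_\alpha\theta_{\alpha^*}$ in
$\prod_{\alpha,\beta}(1+M_{\alpha\beta}\theta_\alpha\theta_\beta)$.
Adding $\Omega$ to $M-M^\top$ inserts the factors
$1+\theta_\alpha\theta_{\alpha^*}$, $\alpha\in D$. Therefore
\begin{equation}\label{pf}
\Pf(\Omega+M-M^\top)=
\Bigl\langle\,\prod_{\alpha,\beta}
(1+M_{\alpha\beta}\theta_\alpha\theta_\beta)\Bigr\rangle ,
\end{equation}
where the linear form $\langle\ \rangle$ equals $1$ on
$\prod_{\alpha\in D'}\theta_\alpha\theta_{\alpha^*}$ for every $D'\subseteq D$,
and equals $0$ on monomials whose set of indices is not $*$-stable.

Recall that $\Pf(GNG^\top)=\det G\cdot\Pf N$ for an alternating matrix $N$.
Split the indices into two $*$-stable parts, numbered $0$ and $1$. If $N_{11}$
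is invertible, then clearing the off-diagonal blocks gives
\begin{equation}\label{sc}
\Pf N=\Pf N_{11}\cdot\Pf(N_{00}-N_{01}N_{11}^{-1}N_{10}).
\end{equation}

\begin{lm}\label{sigma}
For $n\times n$ matrices we have
$$
\Pf\begin{pmatrix}Z-Z^\top&1+X\\-1-X^\top&Y^\top-Y\end{pmatrix}
=\sum_{r,s}\sigma_{r,s}(X,Y,Z).
$$
Each $\sigma_{r,s}$ has integer coefficients, vanishes if $r>n$, and is
unchanged by
$(X,Y,Z)\mapsto(gXg^{-1},(g^\top)^{-1}Yg^{-1},gZg^\top)$.
\end{lm}

Proof. Work with generic matrices over $\mathbb{Q}$. Write $\xi_i=\theta_i$,
$\eta_i=\theta_{i^*}$ and
$$
\omega_X=\sum X_{ij}\xi_i\eta_j,\qquad
\omega_Y=-\sum Y_{jj'}\eta_j\eta_{j'},\qquad
\omega_Z=\sum Z_{ii'}\xi_i\xi_{i'} .
$$
By (\ref{pf}) the Pfaffian is $\langle\exp(\omega_X+\omega_Y+\omega_Z)\rangle$.
Only terms with equally many $\xi$'s and $\eta$'s survive, so it is the sum of
the polynomials
$\langle\omega_X^{r-2s}(\omega_Z\omega_Y)^s\rangle/((r-2s)!\,s!\,s!)$.
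This polynomial is $\sigma_{r,s}$, because
$$
\omega_Z\omega_Y=\sum Z_{ii'}Y_{jj'}\,\xi_i\eta_j\xi_{i'}\eta_{j'},\qquad
\langle\xi_{i_1}\eta_{j_1}\cdots\xi_{i_r}\eta_{j_r}\rangle
=\det(\delta_{i_kj_l})_{k,l}.
$$
It vanishes for $r>n$, as does any product of $r$ of the $\xi$'s. Being a
multihomogeneous component of the Pfaffian, it is integral, and it is invariant
under congruence by $\operatorname{diag}(g,(g^\top)^{-1})$. \hfill$\Box$

\medskip
Bordering $X,Y,Z$ by zeros does not change $\sigma_{r,s}$. Thus the generators
of $I(\dd)$ are elements of $J(Q)$, and $I(\dd)\subseteq T(Q,\dd)$.

\subsection{The invariants $e_\tau$}

Take new variables $u^a_{kl}$, where $a\in A$, $1\leq k,l\leq\kappa$ and
$\kappa$ is large. Put $u^{\bar a}_{lk}=u^a_{kl}$. Call a triple $(p,i,k)$ with
$p\in P$, $1\leq i\leq d_p$, $1\leq k\leq\kappa$ the {\it cell} at $p$ in row
$i$ and column $k$. We index matrices by cells, with $(p,i,k)^*=(p^*,i,k)$ and
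with $D$ the set of cells at $P^+$. Such a matrix consists of blocks indexed by
the columns $(p,k)$. Define an alternating matrix $B$ by
\begin{equation}\label{B}
B_{(p,k),(q,l)}=\sum_{b:\ q^*\to p}\pm\,u^b_{kl}Y_b ,
\end{equation}
where $b$ runs over arrows of the doubled quiver, with the sign $+$ for
$b\in A$ and $-$ otherwise. Put $\Phi=\Pf(\Omega+B)$. Since
$(\theta_\alpha\theta_\beta)^2=0$, formula (\ref{pf}) gives
\begin{equation}\label{Phi}
\Phi=\Bigl\langle\,\prod_{a\in A}\ \prod_{i,j,k,l}
\bigl(1+u^a_{kl}\,y^a_{ij}\,\theta_{(t(a),i,k)}\theta_{(t(\bar a),j,l)}\bigr)
\Bigr\rangle .
\end{equation}
For a monomial $\tau$ in the variables $u$, let $e_\tau$ be the coefficient of
$\tau$ in $\Phi$.

An element $g\in H(\dd)$ replaces $B$ by $GBG^\top$, where $G$ is block diagonal
with $g_p$ at $(p,k)$. We have $G\Omega G^\top=\Omega$ and $\det G=1$, so
$e_\tau$ is an invariant. By (\ref{Phi}) it has the same {\it multidegree}
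(degree in each arrow) as $\tau$, does not depend on $\kappa$, and is compatible
with changes of $\dd$. Hence $e_\tau\in J(Q)$.

\subsection{Standard monomials}

Let $m$ be a monomial in the variables $y$, and number its factors, counted with
multiplicity. Give each factor $y^a_{ij}$ two {\it legs} $h$ and $\bar h$,
called partners of each other. Their {\it types} are $a$ and $\bar a$, and their
{\it indices} are $x(h)=i$ and $x(\bar h)=j$. A leg of type $b$ lies {\it at}
the vertex $t(b)$. We write $m=y^x$. Keeping the legs and varying the function
$x$ produces every monomial of the same multidegree. The same notation applies
to monomials in the variables $u$.

The {\it weight} of $m$ is $\lambda=(\lambda_p)_{p\in P}$, where $\lambda_{p,i}$
is the number of legs at $p$ with index $i$. It is {\it balanced} if
$\lambda_p=\lambda_{p^*}$ for all $p$. We compare weights lexicographically,
taking the vertices in a fixed order and $i=1,2,\ldots$ at each vertex.

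Fix a linear order on the arrows of the doubled quiver. The {\it label} of a leg
$h$ of type $b$ is the pair $(b,x(\bar h))$, and labels are ordered
lexicographically. For all $p$ and $i$, place the legs at $p$ with index $i$ in
the cells $(p,i,1),(p,i,2),\ldots$ in increasing order of labels. Ties occur
only between legs of equal factors, and we break them by the numbering of the
factors. We call $m$ {\it standard} if its weight is balanced and the labels at
each vertex form a semistandard tableau. The latter means that every occupied
cell outside the first row has directly above it an occupied cell with a
strictly smaller label. In this case let $w(h)$ be the column number of $h$, and
put
$$
m^\dagger=u^w .
$$
Neither standardness nor $m^\dagger$ depends on $\dd$ or on the numbering.

\begin{ex}
For one loop the standard monomials are $\prod_iy_{ii}^{\mu_i}$, where $\mu$ is
a partition. Then $m^\dagger=\prod_ku_{kk}^{\mu'_k}$ and
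$e_{m^\dagger}=\prod_k\sigma_{\mu'_k}(Y)$, with $\mu'$ conjugate to $\mu$.

For arrows $a:p\to p^*$ and $b:p^*\to p$, with $a<\bar a$ and $b<\bar b$, the
standard monomials of multidegree $(1,1)$ are $y^a_{11}y^b_{11}$ and
$y^a_{12}y^b_{12}$. They give $m^\dagger=u^a_{12}u^b_{12}$ and
$u^a_{11}u^b_{11}$, and the invariants $-\tr(Y_aY_b^\top)$ and
$\tr(Y_aY_b)-\tr(Y_aY_b^\top)$. The second monomial needs two rows, and its
invariant is the relation $-\sigma_{2,1}$ for $d_p=1$.
\end{ex}

\subsection{An order on monomials}

Fix $\dd$ and an integer $C>\max d_p$. Put $c(h)=\nu C$ if the type of $h$ is
the $\nu$-th arrow. We identify the label of $h$ with the integer
$$
\ell_x(h)=c(h)+x(\bar h).
$$
This preserves the order of labels, and labels of different types differ by at
least $2$. Define the {\it energy} of $y^x$ by
$$
E(x)=\frac12\sum_{\{h,\bar h\}}\bigl(x(h)-x(\bar h)\bigr)^2-\sum_hc(h)x(h).
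$$
For $x'=x+\ep$, expansion gives
\begin{equation}\label{E1}
E(x')-E(x)=\frac12\sum_{\{h,\bar h\}}\bigl(\ep(h)-\ep(\bar h)\bigr)^2
-\sum_h\ep(h)\bigl(\ell_x(h)-x(h)\bigr).
\end{equation}
If $y^x$ and $y^{x'}$ have the same weight, then $\sum\ep(h)=0$ and
$\sum x'(h)^2=\sum x(h)^2$. In that case (\ref{E1}) becomes, for any number $L$,
\begin{equation}\label{E2}
E(x)-E(x')=\sum_{\{h,\bar h\}}\Bigl(\ep(h)\ep(\bar h)
+\ep(h)(\ell_x(h)-L)+\ep(\bar h)(\ell_x(\bar h)-L)\Bigr).
\end{equation}

We order the monomials of each multidegree as follows. Of two monomials the
{\it higher} is the one with the greater weight or, if the weights agree, the one
with the smaller energy. Remaining ties are broken in any fixed way. The
{\it leading} monomial of a multihomogeneous polynomial is its highest monomial.

\section{Proof of the main theorem}

\begin{pr}\label{lead}
The leading monomial of a non-zero multihomogeneous $f\in J(Q,\dd)$ is standard.
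\end{pr}

Proof. Invariance under diagonal matrices shows that all monomials of $f$ have
balanced weight. Let $m=y^x$ be the leading monomial, $\lambda$ its weight and
$f_\lambda$ the part of $f$ of weight $\lambda$. Suppose that $m$ is not
standard. Then some cell $(p,i+1,k)$ has a label $L$, while the cell $(p,i,k)$ is
empty or has a label $\geq L$. Let $S=S(m)$ be the set of legs at $p$ which have
\begin{center}
index $i$ and label $\geq L$,\qquad or\qquad index $i+1$ and label $\leq L$.
\end{center}
Then $|S|\geq(\lambda_{p,i}-k+1)+k>\lambda_{p,i}$. Allow a new index $0$ at $p$,
and let $m_S$ be the monomial obtained from $m$ by changing the indices of all
legs in $S$ to $0$.

View the indices at $p$ as basis vectors $[0],[1],[2],\ldots$. A linear map on
their span induces a substitution: apply it to every leg at $p$ and expand
multilinearly. Consider the following substitutions at $p$, which fix all other
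indices:
$$
\varphi:\ [i]\mapsto[i]+[0],\ \ [i+1]\mapsto[i+1]+[0];\qquad
\psi:\ [i+1]\mapsto[i+1]-[i].
$$
We compute the coefficient of $m_S$ in $\varphi f_\lambda$ in two ways.

$({\bf i})$ {\it The coefficient is zero.} Invariance of $f$ gives
$\psi f=\psi^*f$, where $\psi^*$ is the transposed substitution
$[i]\mapsto[i]-[i+1]$ made at $p^*$. On both sides keep the monomials whose weight
agrees with $\lambda$ at every vertex other than $p$. On the left we get
$\psi f_\lambda$, since the weights in $f$ are balanced. On the right, a monomial
of $f$ can contribute only if its weight $\mu$ agrees with $\lambda$ away from $p$
and $p^*$. Then $\mu_{p^*}\leq\lambda_{p^*}$, as $\lambda$ is the greatest weight.
Since $\psi^*$ only adds terms of strictly smaller weight at $p^*$, on the right we
get $f_\lambda$. Thus $\psi f_\lambda=f_\lambda$ and
$\varphi f_\lambda=\varphi\psi f_\lambda$. But $\varphi\psi$ sends $[i+1]$ to
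$[i+1]-[i]$, so it creates the index $0$ only from the index $i$. Hence no monomial
of $\varphi f_\lambda$ has more than $\lambda_{p,i}$ legs with index $0$, whereas
$m_S$ has $|S|$ of them.

$({\bf ii})$ {\it The coefficient equals that of $m$ in $f$.} For a monomial $m'$
of $f_\lambda$ we have $\varphi m'=\sum_{S'}m'_{S'}$, where $S'$ runs over all sets
of legs of $m'$ at $p$ with indices in $\{i,i+1\}$. We must show that
$m'_{S'}=m_S$ forces $m'=m$ and $S'=S(m')$.

Use the equality $m'_{S'}=m_S$ to identify the legs of $m'$ with those of $m$. Then
$S'=S$ and $m'=y^{x+\ep}$, where $\ep$ is $+1$ on some legs of $S$ with index $i$,
is $-1$ on equally many legs of $S$ with index $i+1$, and is $0$ elsewhere. By the
definition of $S$,
$$
\ep(h)(\ell_x(h)-L)=|\ep(h)|\,|\ell_x(h)-L|\quad\mbox{for all }h.
$$
If $\ep(h)$ and $\ep(\bar h)$ are both non-zero, their summand in (\ref{E2}) is at
least $-1+|\ell_x(h)-\ell_x(\bar h)|\geq1$. All other summands are non-negative.
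Since $m$ has the least energy in $f_\lambda$, every summand is zero. So $\ep$ is
non-zero only on legs with label $L$, say $L=(b,j)$. In other words, some factors
$(Y_b)_{ij}$ become $(Y_b)_{i+1,j}$ and equally many change in the opposite
direction. Hence $m'=m$.

The legs whose index changed still have label $L$, so they belong to $S(m')$. The
only labels that change have type $\bar b\neq b$, and their comparison with $L$ is
decided by the type alone. Therefore $S(m')=S=S'$, as required.

Statements $({\bf i})$ and $({\bf ii})$ contradict each other. \hfill$\Box$

\begin{pr}\label{real}
Let $m$ be a standard monomial in the variables of dimension $\dd$. Then the
invariant $e_{m^\dagger}\in J(Q,\dd)$ has leading monomial $m$, with coefficient
$\pm1$.
\end{pr}

Proof. Let $m=y^x$ and $m^\dagger=u^w$. A term of $e_{m^\dagger}$ comes from a
choice of factors in (\ref{Phi}) whose $u$-variables multiply to $u^w$. Such a
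choice can be described by a function $x'$ on the legs: it puts the leg $h$, at its
own vertex, in row $x'(h)$ and column $w(h)$. The choice contributes $\pm y^{x'}$ if
these cells are distinct and form a $*$-stable set, and $0$ otherwise. The choice
described by $x$ contributes $\pm m$. Suppose that $x'$ describes a contributing
choice and that $y^{x'}$ is at least as high as $m$. We show that it is the same
choice.

The number of occupied cells in each column is prescribed by $w$. So the weight is
greatest exactly when these cells are at the tops of their columns, as they are for
$x$. Hence $y^{x'}$ has the weight of $m$, the function $x'=x+\ep$ only permutes the
legs within each column, and $E(x')\leq E(x)$.

Labels are integers that increase strictly down each column of $m$. Therefore
$\delta(h)=\ell_x(h)-x(h)$ increases weakly down each column. The rearrangement
inequality gives $\sum\ep(h)\delta(h)\leq0$, with equality only if every cell
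receives a leg with the same value of $\delta$ as its original leg. Now (\ref{E1})
and $E(x')\leq E(x)$ force this equality, and they also force $\ep(h)=\ep(\bar h)$
for all $h$. The latter says that $\ell_{x'}(h)-x'(h)=\delta(h)$. Consequently every
cell has the same label for $x'$ as for $x$.

Each of the two choices is thus a family of bijections, one for every variable
$y^a_{ij}$, from the cells of row $i$ labelled $(a,j)$ to the cells of row $j$
labelled $(\bar a,i)$. For $x$ these bijections preserve the left-to-right order, by
our rule for ties. By the rearrangement inequality, any other family has a strictly
smaller sum of products of matched column numbers. But for both choices this sum is
$\sum_{\{h,\bar h\}}w(h)w(\bar h)$. So the choices coincide. \hfill$\Box$

\begin{pr}\label{schur}
Let $p\in P^+$, and let $\tau$ have exactly $r$ legs at $p$ with index $1$. If
$r>d_p$, then $e_\tau\in I(\dd)$.
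\end{pr}

Proof. We work in an arbitrary dimension, over power series in the variables $u$.
Apply (\ref{sc}) to $\Omega+B$, with part $0$ formed by the columns $\alpha=(p,1)$
and $\alpha^*=(p^*,1)$. Expanding $(\Omega_{11}+B_{11})^{-1}$ in a geometric series,
we obtain
$$
\Phi=\Phi_1\cdot\Pf(\Omega_{00}+F),\qquad
F=B_{00}+\sum_{n\geq0}B_{01}(\Omega_{11}B_{11})^n\,\Omega_{11}B_{10}.
$$
By (\ref{pf}), $\Phi_1=\Pf(\Omega_{11}+B_{11})$ arises from $\Phi$ by setting to
zero the variables $u$ that have a leg with index $1$ at $p$ or $p^*$. So its
coefficients lie in $J(Q)$.

By (\ref{B}), the block $F_{(q,1),(q',1)}$ is a series whose coefficients are
combinations of paths from $q'^*$ to $q$, and these combinations do not depend on
the dimension. Each summand of $F$ is a product of an odd number of factors $B$ and
$\Omega$, arranged symmetrically. Therefore, as series of paths,
$\overline{F_{\beta\beta'}}=-F_{\beta'\beta}$. No path equals its transpose, since
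its middle arrow or middle vertex would then be fixed by the involution. Selecting
one path from each pair $\{\gamma,\bar\gamma\}$ in the diagonal blocks, we can write
$$
F=\begin{pmatrix}f_3-\bar f_3&f_1\\-\bar f_1&\bar f_2-f_2\end{pmatrix},
$$
where $f_1,f_2,f_3$ consist of paths from $p$ to $p$, from $p$ to $p^*$ and from
$p^*$ to $p$. Lemma \ref{sigma} gives
$\Phi=\Phi_1\sum_{r',s}\sigma_{r',s}(f_1,f_2,f_3)$.

Grade the monomials in $u$ by the number of legs at $p$ with index $1$. The block
$B_{\beta\beta'}$ is homogeneous, and its degree is the number of occurrences of
$\alpha$ among $\beta,\beta'$. Hence $\Phi_1,f_1,f_2,f_3$ have degrees $0,1,0,2$, and
$\sigma_{r',s}(f_1,f_2,f_3)$ has degree $(r'-2s)+2s=r'$. It follows that $e_\tau$ is
the coefficient of $\tau$ in
$$
\Phi_1\sum_s\sigma_{r,s}(f_1,f_2,f_3).
$$
This holds in every dimension, hence in $J(Q)$. We may discard from the $f_i$ all
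terms whose total degree in $u$ exceeds that of $\tau$. Then
$\sigma_{r,s}(f_1,f_2,f_3)$ is a polynomial in $u$ over $J(Q)$, and its values at
points with coordinates in $K$ are generators of $I(\dd)$. Since $K$ is infinite,
its coefficients lie in $I(\dd)$. So does $e_\tau$. \hfill$\Box$

\medskip
Proof of Theorem \ref{main}. By Propositions \ref{lead} and \ref{real}, the leading
monomial of any multihomogeneous invariant can be lowered by subtracting a multiple
of some $e_{m^\dagger}$. Moreover, the $e_{m^\dagger}$ have distinct leading
monomials. Hence
\begin{equation}\label{basis}
\{e_{m^\dagger}\mid m\mbox{ standard, with at most }d_p\mbox{ rows at each }p\}
\quad\mbox{is a basis of }J(Q,\dd).
\end{equation}
A standard monomial of degree $n$ has at most $n$ rows at each vertex. So in each
degree this basis is the same for all large $\dd$, and the $e_{m^\dagger}$, for all
standard $m$, form a basis of $J(Q)$.

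If $m$ is not listed in (\ref{basis}), then it has more than $d_p$ rows at some
vertex $p$. We may take $p\in P^+$, as the weight is balanced. The first column at
$p$ then gives more than $d_p$ legs of $m^\dagger$ with index $1$, and
$e_{m^\dagger}\in I(\dd)$ by Proposition \ref{schur}. Thus one part of our basis of
$J(Q)$ maps bijectively onto a basis of $J(Q,\dd)$, and the rest lies in
$I(\dd)\subseteq T(Q,\dd)$. Therefore the map is onto and $T(Q,\dd)=I(\dd)$.
\hfill$\Box$

\section{Applications}

The proof did not use the generators of $J(Q,\dd)$ found in \cite{D,Z1}. They now
follow from (\ref{basis}) and Amitsur's formula \cite{A}. That formula says that
square matrices $A_1,\ldots,A_n$, whose entries are power series without constant
term, satisfy $\det(1-\sum A_j)=\prod_\gamma\det(1-\gamma)$. Here $\gamma$ runs over
the words in the $A_j$ that are not proper powers, taken up to rotation. The
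Pfaffian version derived below is a form of Lopatin's decomposition formula
\cite{L1}.

\begin{pr}
The algebras $J(Q)$ and $J(Q,\dd)$ are generated by the elements $\sigma_j(\gamma)$,
where $\gamma$ is a closed path.
\end{pr}

Proof. Work over $\mathbb{Z}$. We have $\Phi^2=\det(\Omega+B)=\det(1-B\Omega)$.
Regard a triple $(b,k,l)$ as an arrow from $(o(b),l)$ to $(t(b),k)$, with transpose
$(\bar b,l,k)$. Let $\chi$ equal $1$ on $A$ and on $P^+$, and $-1$ on the other
arrows and vertices. Then $B\Omega$ is a sum of matrices indexed by the triples. The
matrix of $(b,k,l)$ has the single non-zero block $-\chi(b)\chi(o(b))u^b_{kl}Y_b$,
in position $((t(b),k),(o(b),l))$.

In Amitsur's formula only closed paths $\gamma$ of triples give factors different
from $1$. These factors are $\det(1\pm u_\gamma Y_\gamma)$, where $u_\gamma$ and
$Y_\gamma$ are the products along $\gamma$. The paths $\gamma$ and $\bar\gamma$ give
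the same factor. Indeed, $\chi(\bar b)\chi(o(\bar b))=\chi(b)\chi(t(b))$, and the
arrows of a closed path have the same origins as ends. Further, $\bar\gamma$ is not
a rotation of $\gamma$: from $\gamma=\gamma_1\gamma_2$ and
$\bar\gamma=\gamma_2\gamma_1$ we would get $\bar\gamma_1=\gamma_1$ and
$\bar\gamma_2=\gamma_2$. Taking square roots with constant term $1$, we find
$$
\Phi=\prod_{\{\gamma,\bar\gamma\}}\det(1\pm u_\gamma Y_\gamma).
$$
So each $e_\tau$ is an integer polynomial in the $\sigma_j(Y_\gamma)$, the same one
in every dimension. \hfill$\Box$

\section{Concluding remarks}

The argument gives explicit bases of $J(Q,\dd)$ and $T(Q,\dd)$, indexed
independently of $K$. Since the leading coefficients are $\pm1$, the subtraction
procedure needs no division. Hence (\ref{basis}) is also a $\mathbb{Z}$-basis of the
ring of those invariants over $\mathbb{Q}$ that have integer coefficients.

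The proof uses that $\bar b\neq b$ and $p^*\neq p$ for all arrows and vertices, so
it does not apply directly to orthogonal or symplectic groups. The passage from
Theorem \ref{main} to those groups is begun in \cite[Section 3]{Z2}. For orthogonal
groups in characteristic different from $2$ it is completed in \cite{L2,L3}.

\end{document}
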